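\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}

\newcommand{\CC}{\mathfrak C}
\newcommand{\NN}{\mathfrak N}
\newcommand{\EE}{\mathfrak E}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ob}{\mathit{Ob}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title{The Intrinsic Normal Cone via Cartier Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the intrinsic normal cone as the stack of obstructions to
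extending morphisms from Cartier divisors. This gives a short
construction of the cone, and of the virtual fundamental class, in
which no two embeddings are compared.
\end{abstract}

\tableofcontents

\section{Introduction}

A moduli space may be larger than deformation theory predicts, and one
then looks for a cycle class of the predicted dimension to replace its
fundamental class. Behrend and Fantechi \cite{BF} construct such a
class in two steps, which together form the main theorem of their
paper.

The first step concerns an arbitrary Deligne--Mumford stack $X$.
Whenever a scheme $U$, \'etale over $X$, is embedded in a smooth scheme
$M$, the tangent bundle of $M$ acts on the normal cone $C_{U/M}$. The
quotients $[C_{U/M}/T_M|_U]$ are the restrictions of a single cone
stack $\CC_X$ of pure dimension zero, the \emph{intrinsic normal cone}.
Its abelian hull is the stack $\NN_X$ defined by the cotangent complex
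\cite[3.2, 3.8--3.11]{BF}.

In the second step an obstruction theory $E$ embeds $\CC_X$ in the
stack $h^1/h^0(E^\vee)$. If $E$ is perfect and has a global resolution,
one obtains a cone in a vector bundle. Its intersection with the zero
section, the \emph{virtual fundamental class}, has dimension $\rk E$
and does not depend on the resolution \cite[2.6, 5.3]{BF}.

We prove these assertions in their original generality. The difficulty
lies in the first step, and we deal with it by changing the definition.
Let $t$ be a non-zero-divisor in a ring $A$. The obstruction to
extending a morphism $\Spec A/t\to X$ over $\Spec A/t^2$ is an
$A/t$-valued point of $\NN_X$. \emph{We define $\CC_X$ to be the image
of all these points.} This is visibly intrinsic, so it only remains to
compute it in one embedding. The Rees algebra gives one inclusion, and
the lifting property of smooth algebras gives the other. Invariance
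under $T_M$, independence of $M$ and gluing need no separate proof.

The paper is organized as follows. The first section recalls
definitions and the formula for an obstruction class. The second
constructs the cone (Theorem~\ref{cone}), the third embeds it
(Theorem~\ref{embed}), and the fourth constructs the class
(Theorem~\ref{class}). This completes the proof, which uses no result
of \cite{BF}. The fifth section contains complements, among them a
formula for the class that needs no global resolution. We do not
revisit the functoriality of the class or the relative theory.

Let us compare with earlier constructions. In \cite{BF} one first
develops exact sequences and quotients of cones. The exact sequence of
normal cones of a smooth morphism is then applied to the two
projections of $M\times M$ to get invariance, and to products of
embeddings to glue. Siebert \cite{Si} avoids Artin stacks by means of a
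calculus for moving cones along maps of two-term complexes. Li and Tian
\cite{LT} use formal Kuranishi families. Aranha and Pstr\k{a}gowski
\cite{AP} obtain the cone as an $\infty$-categorical Kan extension.
Hekking, Khan and Rydh \cite{HKR} recover it from a derived Weil
restriction, after proving that this is algebraic. The last two papers
cover higher Artin stacks, which we do not. For Deligne--Mumford
stacks, Proposition~\ref{key} replaces each of these arguments.

Our definition has two sources. One is \cite[Proposition~4.7]{BF},
which identifies the $k$-points of the cone, once constructed, with
curvilinear obstructions. (The arXiv source of \cite{BF} also contains
an unprinted, unfinished lemma proposing a scheme-theoretic version. We
show in Section~\ref{compl} that curves do not suffice for this.) The
other is the description in \cite{HKR} of the derived deformation space
as a universal virtual Cartier divisor. Our definition is an elementary
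counterpart of it, and the Rees algebra we use is the classical
deformation to the normal cone \cite[Chapter~5]{Fu}. Our contribution
is to take divisorial obstructions as the definition and to derive the
existence theorem directly from it. Sections~\ref{obs} and~\ref{vfc}
are short forms of familiar arguments. For the former compare
\cite{Wi,AP}. The latter dominates two presentations by a third, as do
\cite[5.3]{BF} and \cite[2.6]{Be}.

\subsection{Notations and Conventions}

We fix a field $k$ and a quasi-separated Deligne--Mumford stack $X$,
locally of finite type over $k$, with cotangent complex $L_X$. Schemes
are locally of finite type over $k$. Rings, apart from one completion,
are finitely generated $k$-algebras. Pullbacks of complexes are
derived.

A \emph{cone} is the relative spectrum of a graded algebra
$\bigoplus_{i\ge0}S^i$, generated over $S^0=\OO$ by the coherent sheaf
$S^1$. Its \emph{abelian hull} is $\Spec\Sym S^1$. A \emph{cone stack}
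is an algebraic $X$-stack with a vertex and an $\mathbb A^1$-action
which, \'etale locally on $X$, is presented by a smooth equivariant
surjection from a cone. Its abelian hull is formed in such
presentations.

A \emph{chart} $(U,M)$ consists of a connected smooth scheme
$M=\Spec P$, a closed subscheme $U=\Spec P/I$, and an \'etale morphism
$U\to X$. Charts cover $X$. With $\gr_IP=\bigoplus I^n/I^{n+1}$ we
write
\[
C_{U/M}=\Spec\gr_IP\ \subset\ N_{U/M}=\Spec\Sym I/I^2 .
\]
In \cite{BF} the map $U\to M$ may be any local immersion. This is no
more general: such a map is \'etale locally a closed immersion, and its
normal cone is defined by that localization \cite[1.19, 1.20]{Vi}.

\section{Obstruction Classes}

\subsection{The Stack of a Complex}

A complex $E\in D(\OO_X)$ \emph{satisfies} $(\star)$ if $h^i(E)=0$ for
$i>0$ and $h^0(E)$, $h^{-1}(E)$ are coherent. Let $E^\vee$ be its
derived dual on the big fppf site. Then $\EE=h^1/h^0(E^\vee)$ denotes
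the Picard stack that Deligne \cite[1.4]{De} attaches to the two-term
complex $\tau_{[0,1]}E^\vee$. The zero object is its vertex, and scalar
multiplication is its $\mathbb A^1$-action. By construction, over
$g:T\to X$ we have, functorially in $E$ and $T$,
\begin{equation}\label{points}
\EE(T)/{\cong}\;=\Ext^1(g^*E,\OO_T),\qquad
\operatorname{Aut}(0)=\Ext^0(g^*E,\OO_T).
\end{equation}

The stack $\EE$ depends only on $\tau_{\ge-1}E$. Locally we can write
this truncation as $[E^{-1}\to E^0]$, with both terms coherent and
$E^0$ locally free. Put $E_i=\Spec\Sym E^{-i}$. Resolving $E^{-1}$ by
free modules and dualizing termwise gives
$\tau_{[0,1]}E^\vee=[E_0\to E_1]$. Thus $\EE=[E_1/E_0]$ is an abelian
cone stack.

For $E=L_X$ we get the \emph{intrinsic normal sheaf} $\NN_X$. In a
chart, $\tau_{\ge-1}L_X|_U=[I/I^2\to\Omega_M|_U]$ canonically
\cite[Chapter~III]{Il}, so that
\begin{equation}\label{sheaf}
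\NN_X|_U=[N_{U/M}/T_M|_U].
\end{equation}

\subsection{Square-Zero Extensions}

Let $T\subset\overline T$ be a closed subscheme whose ideal $J$ has
square zero, and let $g:T\to X$ be a morphism. The composition
$g^*L_X\to L_T\to L_{T/\overline T}\to J[1]$ is the \emph{obstruction
class} $\omega(g)\in\Ext^1(g^*L_X,J)$. It is functorial in the pair
$(T,\overline T)$.

Suppose that $\overline T=\Spec\overline B$ and that $g$ is given by a
morphism $T\to U$, for a chart $(U,M)$. Since $\Omega_P$ is projective,
\begin{equation}\label{ext}
\Ext^1(g^*L_X,J)=\cok\bigl(\Der_k(P,J)\longrightarrow\Hom_P(I,J)\bigr).
\end{equation}
Since $P$ is smooth, $P\to\overline B/J$ lifts to a homomorphism
$h:P\to\overline B$. For any such lift,
\begin{equation}\label{omega}
\omega(g)\text{ is the class of }h|_I:I\to J .
\end{equation}
This is the functoriality of the cotangent complex for the map of pairs
$(T,\overline T)\to(U,M)$.

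\section{The Cone of Divisorial Obstructions}

\begin{defn}\label{def}
A \emph{test divisor} is a triple $(A,t,g)$, where $A$ is a ring,
$t\in A$ is a non-zero-divisor, and $g$ is a morphism from
$D=\Spec A/t$ to $X$. The ideal of $D$ in $\Spec A/t^2$ is free over
$A/t$ with basis $t$. So $\omega(g)$ lies in $\Ext^1(g^*L_X,\OO_D)$,
and by (\ref{points}) it is a morphism $D\to\NN_X$, defined up to
isomorphism.

Let $\CC_X\subset\NN_X$ be the full substack of those $T\to\NN_X$
which, \'etale locally on $T$ and up to isomorphism, factor through
$\omega(g):D\to\NN_X$ for some test divisor.
\end{defn}

If $A\to A'$ is flat, then $t$ remains a non-zero-divisor in $A'$. We
get a new test divisor, whose obstruction class is the pullback of the
old one.

Suppose that $g$ is given by a morphism $D\to U$, for a chart $(U,M)$,
and let $h:P\to A/t^2$ lift $P\to A/t$. Then (\ref{omega}) says that
$\omega(g)$ is the image of the point of $N_{U/M}$ given by
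\[
\nu_h:I\longrightarrow A/t,\qquad f\longmapsto h(f)/t .
\]

\begin{prop}\label{key}
For every chart $(U,M)$, the preimage of $\CC_X$ in $N_{U/M}$ is the
closed subscheme $C_{U/M}$.
\end{prop}

\begin{proof}
\emph{The preimage contains $C_{U/M}$.} Consider the extended Rees
algebra
\[
R=P[t,It^{-1}]\subset P[t,t^{-1}].
\]
The element $t$ is a non-zero-divisor and $R/t=\gr_IP$. So the
projection $C_{U/M}\to U\to X$ defines a test divisor. Let $h$ be
induced by the inclusion $P\subset R$. Then $\nu_h(f)=ft^{-1}$ is the
class of $f$ in $I/I^2\subset\gr_IP$. In other words, $\nu_h$ is the
inclusion $C_{U/M}\to N_{U/M}$, which therefore maps into $\CC_X$.

\smallskip
\emph{The preimage is contained in $C_{U/M}$.} Let $T=\Spec B$ be a
$U$-scheme, and let $v:I\to B$ be a $T$-point of $N_{U/M}$ that maps
into $\CC_X$. We must extend $v$ to a homomorphism of $P/I$-algebras
$\gr_IP\to B$. Factoring through a closed subscheme is an \'etale local
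condition on $T$. So we may assume that the image of $v$ is the
pullback of $\omega(g)$ along a morphism $T\to D$, for a test divisor
$(A,t,g)$.

We make two flat changes of $A$. Our assumption provides a morphism
$T\to D\times_XU$. After localizing $T$ again, it factors through an
affine scheme $D'$ \'etale over $D\times_XU$, and hence over $D$. Every
\'etale $A/t$-algebra lifts to an \'etale $A$-algebra
\cite[Tag~04D1]{St}. So we may replace $D$ by $D'$, and $T\to D$
becomes a morphism of $U$-schemes. Next we adjoin variables to $A$ and
send them to generators of $B$. The homomorphism $\rho:A/t\to B$ is now
surjective.

Choose a lift $h:P\to A/t^2$ of $P\to A/t$. The points $v$ and
$\rho\nu_h$ have isomorphic images in $\NN_X|_U$. By (\ref{points}) and
(\ref{ext}), their difference is the restriction to $I$ of a derivation
$P\to B$. As $\Omega_P$ is projective and $\rho$ is onto, this
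derivation lifts to a derivation $\delta:P\to A/t$. Replacing $h$ by
the homomorphism $h+t\delta$, we achieve
\[
v=\rho\nu_h .
\]

Since $P$ is smooth, $h$ lifts successively to $A/t^3,A/t^4,\dots$, and
so to the $t$-adic completion $\hat A$. The lift maps $I$ into
$t\hat A$. It therefore induces a homomorphism of graded rings
\[
\gr_IP\longrightarrow\gr_{(t)}\hat A=\gr_{(t)}A=(A/t)[\tau],
\]
where $\tau$ is the class of $t$. The right-hand side is a polynomial
ring because $t$ is a non-zero-divisor. Set $\tau=1$ and apply $\rho$.
The result is a homomorphism of $P/I$-algebras $\gr_IP\to B$, equal to
$\rho\nu_h=v$ in degree one.
\end{proof}

\begin{them}\label{cone}
The stack $\CC_X$ is a closed subcone stack of $\NN_X$. In every chart,
$C_{U/M}$ is invariant under $T_M|_U$, and (\ref{sheaf}) restricts to
\[
\CC_X|_U=[C_{U/M}/T_M|_U].
\]
This property determines $\CC_X$. Moreover, $\CC_X$ has pure dimension
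zero and abelian hull $\NN_X$.
\end{them}

\begin{proof}
The $T_M|_U$-torsors $N_{U/M}\to\NN_X|_U$ cover $\NN_X$ and have
sections locally. By Proposition~\ref{key} and descent of closed
subschemes, $\CC_X$ is a closed substack, determined by its preimages
$C_{U/M}$. A preimage under a torsor is invariant, and is a torsor over
its image. This gives the displayed formula. Since $C_{U/M}$ is a
subcone of $N_{U/M}$ with abelian hull $N_{U/M}$, the stack $\CC_X$ is
a subcone stack with abelian hull $\NN_X$.

The Rees algebra $R$ is a finitely generated domain with
$R[t^{-1}]=P[t,t^{-1}]$, so it has dimension $\dim M+1$. By the
principal ideal theorem, $C_{U/M}=\Spec R/t$ has pure dimension
$\dim M$. This is also the rank of $T_M$, so the quotient has pure
dimension zero.
\end{proof}

Thus $\CC_X$ is the intrinsic normal cone of \cite{BF}, with its full,
possibly non-reduced, structure.

\section{Obstruction Theories}\label{obs}

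Let $E$ satisfy $(\star)$. A morphism $\phi:E\to L_X$ induces a
morphism of cone stacks $\phi^\vee:\NN_X\to\EE$. One calls $\phi$ an
\emph{obstruction theory} if $h^0(\phi)$ is bijective and
$h^{-1}(\phi)$ is onto.

\begin{them}\label{embed}
If $\phi$ is an obstruction theory, then $\phi^\vee$ is a closed
immersion. Hence $\CC_X$ is a closed subcone stack of $\EE$.
\end{them}

\begin{proof}
Let $\HH$ be the coherent sheaf $\ker h^{-1}(\phi)$. The hypothesis
gives a distinguished triangle
$\HH[1]\to\tau_{\ge-1}E\to\tau_{\ge-1}L_X\to\HH[2]$. For $g:T\to X$ and
an $\OO_T$-module $J$, it yields an isomorphism and an exact sequence
\begin{equation}\label{les}
\begin{gathered}
\Ext^0(g^*L_X,J)\cong\Ext^0(g^*E,J),\\
0\to\Ext^1(g^*L_X,J)\to\Ext^1(g^*E,J)\to\Hom(g^*\HH,J).
\end{gathered}
\end{equation}
Take $J=\OO_T$. By (\ref{points}), the additive functor $\phi^\vee$ is
bijective on automorphisms and injective on isomorphism classes, so it
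is fully faithful. An object of $\EE(T)$ determines a homomorphism
$g^*\HH\to\OO_T$. Its pullback along $T'\to T$ comes from $\NN_X$
exactly when this homomorphism vanishes on $T'$. So
$T\times_\EE\NN_X$ is the closed subscheme of $T$ whose ideal is the
image of $g^*\HH$.
\end{proof}

\section{The Virtual Class}\label{vfc}

As in \cite{BF}, we now assume that $X$ is separated, or more generally
that Vistoli's intersection theory \cite{Vi} applies to it. We write
$A_*$ for Chow groups with rational coefficients, and use flat pullback
together with two standard facts.
\begin{enumerate}
\item[(i)] For a vector bundle $\pi:V\to X$, the map $\pi^*$ is
bijective. Its inverse is the intersection $0^!$ with the zero section.
\item[(ii)] If $\pi:K\to X$ is smooth and affine and has a section $s$,
then $\pi^*$ is injective. Indeed $s^!\pi^*[Y]=[Y]$ for integral
$Y\subset X$, because the normal cone of $Y$ in $\pi^{-1}Y$ is the
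restriction of the normal bundle of $s$.
\end{enumerate}

An obstruction theory $E$ is \emph{perfect} if it is locally isomorphic
to a complex of vector bundles $F=[F^{-1}\to F^0]$. We assume that
$n=\rk E=\rk F^0-\rk F^{-1}$ is constant. A \emph{global resolution} is
such an isomorphism $F\cong E$ on all of $X$. It gives
$\EE=[F_1/F_0]$, and by Theorem~\ref{embed} a closed subcone
\[
C(F)=\CC_X\times_\EE F_1\ \subset\ F_1 .
\]

\begin{them}\label{class}
The class $[X,E]=0^![C(F)]$ lies in $A_n(X)$ and is the same for all
global resolutions $F$.
\end{them}

\begin{proof}
We may take $X$ connected. The cone $C(F)$ is an $F_0$-torsor over
$\CC_X$, so it has pure dimension $\rk F_0$. Hence $\alpha=0^![C(F)]$
has dimension $\rk F_0-\rk F_1=n$.

Let $F'$ be a second resolution, with class $\alpha'$, and put
$K=F_1\times_\EE F_1'$. This is an $F_0'$-torsor over $F_1$ and an
$F_0$-torsor over $F_1'$. So $\pi:K\to X$ is smooth and affine. It has
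a section, since both zero sections lift the vertex of $\EE$. Pulling
back through $F_1$ and through $F_1'$ we find
\[
\pi^*\alpha=[\CC_X\times_\EE K]=\pi^*\alpha' .
\]
By (ii), $\alpha=\alpha'$.
\end{proof}

\begin{example}
Let $X$ be the zero scheme of a section of a vector bundle $V$ on a
smooth variety $M$, and let $E=F=[V^\vee|_X\to\Omega_M|_X]$.
Theorem~\ref{cone} gives $C(F)=C_{X/M}\subset V|_X$. So $[X,E]$ is the
localized top Chern class of \cite[14.1]{Fu}.
\end{example}

\section{Complements}\label{compl}

Nothing in this section is needed for the three theorems above.

\subsection{Curves Do Not Suffice}

In Definition~\ref{def} one cannot restrict to curvilinear divisors
$D=\Spec k'[s]/s^r$, with $k'$ a field. Let
$X=\Spec k[x,y]/(x^2,y^2)$. Under any morphism $D\to X$, both $x$ and
$y$ acquire order at least $r/2$, so $xy$ maps to zero. The normal cone
of $X$ in the plane is $X\times\Spec k[u,v]$, and the tangent vector
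$(a,b)$ translates $(u,v)$ by $(2xa,2yb)$. The equations $xyu=xyv=0$
therefore define a strictly smaller invariant subcone, which contains
all curvilinear obstructions.

\subsection{Recognizing Obstruction Theories}

The sequence (\ref{les}) also gives the criterion of
\cite[Theorem~4.5]{BF}. We leave aside the fourth condition listed
there, which restates (c) below in terms of sheaves. Recall from
\cite[Chapter~III]{Il} that $g:T\to X$ extends over a square-zero
extension $\overline T$ if and only if $\omega(g)=0$, and that the
extensions then form a torsor under $\Ext^0(g^*L_X,J)$.

\begin{prop}
For $E$ satisfying $(\star)$ and $\phi:E\to L_X$, these conditions are
equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is an obstruction theory.
\item[(b)] $\phi^\vee$ is a closed immersion.
\item[(c)] For all $(T,\overline T,g)$, the morphism $g$ extends
exactly when $\phi^*\omega(g)=0$, and in that case $\phi^*$ identifies
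the group acting on the extensions with $\Ext^0(g^*E,J)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{embed} and (\ref{les}), (a) implies (b) and (c). For
the converses, fix a chart and a finite module $J$ over $B=P/I$. We
claim that, under (b) or (c), the map
$\Ext^i(L_X|_U,J)\to\Ext^i(E|_U,J)$ is bijective for $i=0$ and
injective for $i=1$.

Under (b), apply (\ref{points}) to the trivial extension
$T=\Spec(B\oplus J)$ and pass to the direct summand $J$. Under (c),
take $T=U$. The trivial extension settles $i=0$. For $i=1$ it is enough
that every class be an obstruction class. By (\ref{omega}), the class
of $v:I\to J$ is the obstruction for
$\overline B=(P\oplus J)/\{(f,-v(f)):f\in I\}$.

Let $K$ be the mapping cone of $\tau_{\ge-1}\phi|_U$. The claim says
that $\Ext^0(K,J)=\Ext^1(K,J)=0$ for all $J$. Taking $J=h^0(K)$ gives
$h^0(K)=0$. Taking then $J=h^{-1}(K)$ gives $h^{-1}(K)=0$. This is (a).
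\end{proof}

\subsection{A Formula without Resolutions}

Kresch \cite{Kr} removed the need for global resolutions by
constructing Chow groups of Artin stacks. Chang and Li \cite{CL} work
instead with cycles in the obstruction sheaf, choosing a projective
cover and a vector bundle for each component. The following variant of
their method involves no choices. It uses the Nash blow-up of the
obstruction sheaf, in the manner of the Chern--Mather class \cite{Ma}.

Let $X$ be as in Section~\ref{vfc} and of finite type, and let $E$ be
any perfect obstruction theory of rank $n$. Let $\Ob=h^1(E^\vee)$,
which is locally the coherent sheaf $\cok(E_0\to E_1)$. Let $p:G\to X$
be the Grassmannian of its locally free quotients of all ranks. It is
proper over $X$ and carries a universal quotient bundle $Q$.

Write $[\CC_X]=\sum m_\ZZ[\ZZ]$, with $\ZZ$ running over the reduced
irreducible components. Given $\ZZ$, let $Y$ be the largest open
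substack of the reduced closure of its image in $X$ such that
$V=\Ob|_Y$ is locally free, say of rank $r$. Over $Y$ the map
$E_0\to E_1$ has constant rank. So the natural morphism $\EE|_Y\to V$
is locally the projection $V\times BH\to V$, where
$H=\ker(E_0|_Y\to E_1|_Y)$ is a bundle of rank $n+r$. Hence $\ZZ|_Y$ is
the preimage of a unique integral closed substack $W\subset V$, of
dimension $n+r$.

The quotient $\Ob|_Y=V$ defines an immersion $Y\to G$, along which $Q$
restricts to $V$. Let $W_\ZZ$ be the closure of $W$ in $Q$.

\begin{prop}
The class
\[
\sum_\ZZ m_\ZZ\;p_*0_Q^![W_\ZZ]\ \in\ A_n(X)
\]
equals $0^![C(F)]$ for every global resolution $F$ of $E$.
\end{prop}

\begin{proof}
Since $F_1\to\EE$ is a torsor under a vector bundle, the preimage $Z$
of $\ZZ$ is integral and $[C(F)]=\sum m_\ZZ[Z]$. Consider the
surjection of vector bundles $\sigma:p^*F_1\to Q$ and the proper
projection $q:p^*F_1\to F_1$. The stack $\sigma^{-1}W_\ZZ$ is integral,
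and $q$ maps its dense open substack $\sigma^{-1}W$ isomorphically onto
$Z|_Y$. Thus $[Z]=q_*\sigma^*[W_\ZZ]$. As $0^!$ commutes with proper
pushforward,
\[
0_{F_1}^![Z]=p_*0_{p^*F_1}^!\sigma^*[W_\ZZ]=p_*0_Q^![W_\ZZ].\qedhere
\]
\end{proof}

\begin{note}
The formula thus extends the definition of $[X,E]$ to all perfect
obstruction theories, using only Chow groups of Deligne--Mumford
stacks.
\end{note}

\end{document}
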